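# Dual Metrics of Euclidean Signature Across Horizons and in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonsson found that a static 1+1 spacetime has a *dual*: a positive definite metric with the same geodesics, which can be embedded as a surface of revolution. His dual ends before it reaches a horizon, and he asked whether horizons, more general metrics and higher dimensions can be included. We show that if length is measured with a Finsler metric, the whole Kruskal plane has an exact dual, and so has every metric $\Omega\,dU\,dV$ on the plane. In any dimension, each compact region of a globally hyperbolic spacetime carries a Finsler metric whose geodesics include all photons and all freefallers below a chosen Lorentz factor. The same region can be embedded in Euclidean space so that shortest paths follow freefall worldlines to any prescribed accuracy, and their lengths give the proper time. These concessions are necessary. No Riemannian dual contains a point of the Schwarzschild horizon, and in 3+1 vacuum with nonzero Weyl curvature no Finsler metric has all the timelike geodesics among its own.

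## 1 Introduction

A thread pulled tight over a surface is the everyday picture of a geodesic. Can the worldline of a falling particle be shown in the same way?

For a static line element $d\tau^2=a_0(x)\,dt^2+c_0(x)\,dx^2$, Jonsson [1] showed that it can. With constants $\alpha,\beta>0$, the metric

$$ds^2=\alpha\left(\frac{a_0}{a_0-\beta}\,dt^2-\frac{\beta c_0}{(a_0-\beta)^2}\,dx^2\right)\tag{1}$$

has the same unparametrized geodesics, and it is Riemannian where $a_0>\beta$. A negative $\beta$ gives a similar dual inside a black hole. Neither reaches the horizon, both rely on the symmetry, and in 2+1 dimensions the same ansatz is overdetermined.

Would a better choice of Riemannian metric take us through the horizon? We will prove that it would not, so something must be given up. There are two options. We can keep the geodesics exact and let the unit sphere at each point be a convex surface other than an ellipsoid. Or we can keep ordinary Euclidean length and accept an error in the worldlines, as small as we please. Either option removes the restrictions on horizons, symmetry and dimension.

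A *Finsler metric* will mean a length function $F(v)>0$ on nonzero tangent vectors, with $F(\lambda v)=|\lambda|F(v)$, whose Hessian

$$h_{ij}=\frac{\partial^2F}{\partial v^i\partial v^j}$$

is positive in every direction not parallel to $v$. Short pieces of its extremals are shortest paths. We say that $F$ is of class $C^k$ if $F$, $F_i=\partial F/\partial v^i$ and $h_{ij}$ are $C^k$ for $v\neq0$. It is smooth unless we say otherwise. We call $F$ a *dual* of the spacetime metric $g$ if the extremals of $\int F$ are the unparametrized geodesics of $g$.

Timelike vectors have $g(v,v)>0$. The affinely parametrized geodesic with initial velocity $v$ is written $\gamma_v$.

## 2 The dual metric in 1+1 dimensions

### 2.1 Equations of motion

This subsection holds in any dimension. Let $\nabla_i=\partial_i-\Gamma^k_{ij}v^j\,\partial/\partial v^k$, extended covariantly to tensors that depend on $v$. It commutes with $\partial/\partial v^j$, and $X=v^i\nabla_i$ is the derivative along the geodesics of $g$.

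For a curve with velocity $v$ and acceleration $a$, the Euler–Lagrange equations of $F$ read

$$h_{ij}a^j+\mathcal E_i=0,\qquad \mathcal E_i=XF_i-\nabla_iF .$$

The kernel of $h$ is spanned by $v$, so $F$ is a dual exactly when $\mathcal E=0$. Differentiating gives

$$\frac{\partial\mathcal E_i}{\partial v^j}=Xh_{ij}+\left(\nabla_jF_i-\nabla_iF_j\right).\tag{2}$$

The first term is symmetric and the second antisymmetric. Wherever $\mathcal E$ vanishes on an open set of vectors, both terms vanish.

Conversely, suppose that $Xh=0$ everywhere. Then $\mathcal E_i$ obeys Killing's equation on each punctured tangent space, so it is affine in $v$. It is also even and homogeneous of degree one, so it is zero. Thus $F$ is a dual if and only if $Xh=0$. These conditions are classical [3], and class $C^1$ suffices for the argument.

### 2.2 The dual metric equations

In two dimensions let $\epsilon$ be the area form of $g$. Then $h(w,w)=Q(v)\,\epsilon(v,w)^2$, where $Q>0$ and $Q(\lambda v)=|\lambda|^{-3}Q(v)$.

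Every such $Q$ comes from exactly one $F$. To see this, take a frame of unit area and put $u_\theta=(\cos\theta,\sin\theta)$. For $\varphi(\theta)=F(u_\theta)$ the relation becomes $\varphi''+\varphi=Q(u_\theta)$. Its only $\pi$-periodic solution is given by

$$F(v)=\frac12\int_0^\pi|\epsilon(v,u_\theta)|\,Q(u_\theta)\,d\theta .\tag{3}$$

This $F$ is positive, and it is of class $C^k$ if $Q$ is. Since $\epsilon$ is parallel, $Xh=0$ means $XQ=0$. So *the duals correspond to the positive constants of the motion $Q$ of degree $-3$*. This is a form of the Crofton construction [4].

For $F=\sqrt{\bar g(v,v)}$ one finds $Q=\det\bar g\,/\,\bar g(v,v)^{3/2}$. The dual is therefore Riemannian exactly when $K=Q^{-2/3}$ is a quadratic form, and then $\bar g=K/(\det K)^2$.

A static metric has the constants $E=g(\partial_t,v)$ and $m=g(v,v)$, and the choice $K=E^2-\beta m$ reproduces Eq. (1). The choice

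$$Q=(E^4+m^2)^{-3/4}\tag{4}$$

needs no cutoff $\beta$. It gives a dual wherever $\partial_t$ is neither null nor zero, in particular on the entire exterior of a black hole.

### 2.3 Metrics without symmetry

Let $g=\Omega\,dU\,dV$, with $\Omega$ smooth and positive on the whole plane. For a smooth $\phi\ge0$ of compact support, define

$$I(v)=\int\phi(\gamma_v)\,\big(\dot U^2+\dot V^2\big)^{5/2}\,d\lambda ,\tag{5}$$

integrated over the whole geodesic. This is a constant of the motion, even and of degree four.

It is also finite and smooth. Since $\Omega\dot U\dot V$ is constant and null geodesics are coordinate lines, $U$ and $V$ are monotone along every geodesic. If both were bounded at one end, the geodesic would have an endpoint and could be extended. So at both ends $\gamma_v$ leaves a large square, centred at the origin, that contains its starting point and the support of $\phi$. Nearby geodesics are outside the square at the same two parameter values, and by monotonicity they never return. Near $v$, Eq. (5) is thus an integral of a smooth function over a fixed compact interval.

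Now take functions $\phi_k$ such that every point has some $\phi_k>0$, and let $I_k$ be their integrals. If $c_k>0$ decreases fast enough, $\sum c_kI_k$ converges with all derivatives on compact sets of nonzero vectors. The sum is positive, so we may put $Q=(\sum c_kI_k)^{-3/4}$.

If $\Omega$ is given only near a closed subset of the plane, we first extend it with a cutoff function. We have shown:

**Result 1.** *A metric $\Omega\,dU\,dV$ has a smooth dual on every closed subset of the plane near which $\Omega$ is smooth and positive. No symmetry is needed.*

### 2.4 The extended Schwarzschild metric

Measure the radius $x$ in Schwarzschild radii and put $f=1-1/x$. The Kruskal plane is the region $UV<1$, with

$$g=\Omega\,dU\,dV,\qquad \Omega=\frac{4e^{-x}}{x},\qquad UV=(1-x)e^x .$$

For each $x_1>0$ the set $x\ge x_1$ is closed in the plane. By Result 1 it has a smooth dual, with both horizons included.

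The whole Kruskal plane is harder. A nearly null spacelike geodesic bounces just short of the singularity, whereas a nearly null timelike one ends there. This can make $I$ discontinuous. We will repair it by giving the causal geodesics a fictitious bounce.

**The geodesics.** With $\partial_t=\frac12(V\partial_V-U\partial_U)$ we have

$$E=\tfrac{\Omega}{4}(V\dot U-U\dot V),\qquad \dot x=-\tfrac\Omega4(V\dot U+U\dot V),\tag{6}$$

$$\dot x^2=E^2-mf,\qquad \ddot x=-\frac{m}{2x^2}.\tag{7}$$

For $E\neq0$ put $\sigma=m/E^2$ and $w=\sqrt{1-\sigma f}$. Let $\mathcal W$ be the open set of vectors with $E\neq0$, $|\sigma|<\frac12$ and $\dot x\neq0$. Each vector in $\mathcal W$ lies on a *leg*, meaning a maximal piece of geodesic on which $\dot x\ne0$.

A leg with $\dot x=-Ew$ crosses $U=0$ once, at a point with $|V|=z>0$. Along it, Eq. (6) gives

$$\frac{d\ln V^2}{dx}=\frac{E+\dot x}{f\dot x}=\frac{-\sigma}{w(1+w)} .\tag{8}$$

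For a leg with $\dot x=+Ew$, exchange $U$ and $V$.

If $\sigma\ge0$, the geodesic is a single leg. If $\sigma<0$, it consists of one leg of each kind, joined at $x_0=|\sigma|/(1+|\sigma|)<\frac13$. By Eq. (8), their crossing values satisfy $zz'=\Phi(\sigma)$, where

$$\ln\Phi=\ln(1-x_0)+x_0+\int_{x_0}^1\frac{|\sigma|\,dx}{w(1+w)} .\tag{9}$$

In the Appendix we show that

$$\ln\Phi=a_1(\sigma)+a_2(\sigma)\,\sigma^2\ln|\sigma|,\qquad a_1(0)=0,\quad a_2(0)=-\tfrac38,\tag{10}$$

with $a_1,a_2$ analytic near $0$. We may therefore extend $\Phi$ to a positive $C^1$ function on $|\sigma|<\frac12$.

**Where $I$ is smooth.** Let $\phi$ be a function of $U^2+V^2$, positive at the origin and supported in the unit disc. There $x>\frac12$.

The argument of Section 2.3 handles any end of $\gamma_v$ at which $U$ or $V$ is unbounded. Any other end reaches $x=0$, which by Eq. (7) requires $m\geq0$. If $m>0$, then $\gamma_v$ and its neighbours have $x<\frac12$ and $\dot x<0$ at some parameter value. Since $\ddot x<0$, they never return to the disc. If $m=0$, reaching $x=0$ requires $E\neq0$.

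Hence $I$ is smooth except possibly at null vectors with $E\ne0$, and these lie in $\mathcal W$.

**The repair.** By the symmetry of $\phi$, every leg contributes $E^4j(z,\sigma)$ to $I$, with one and the same function $j$. For $x\ge\frac12$ we have $w^2\ge\frac12$. Eq. (8) then shows that $j$ is smooth, and that $j=0$ for $z$ larger than some $z_1$.

Take a smooth $\psi(\sigma)\geq0$ equal to 1 for $\sigma\le0$ and to 0 for $\sigma\ge\frac14$. Define

$$\tilde I=E^4\,\psi(\sigma)\,j(\Phi/z,\sigma)\qquad\text{if }E\neq0\text{ and }0\le\sigma<\tfrac12,$$

and $\tilde I=0$ otherwise. This is a constant of the motion. On all of $\mathcal W$, for either sign of $\sigma$,

$$I+\tilde I=E^4\big[\,j(z,\sigma)+\psi(\sigma)\,j(\Phi/z,\sigma)\,\big],$$

and this is $C^1$.

It remains to check that $\tilde I$ vanishes near each nonzero $v\notin\mathcal W$. Suppose that $v_i\to v$ with $\tilde I(v_i)\ne0$. Then $0\le\sigma_i\le\frac14$, and $z_i\ge z_0$ for some fixed $z_0>0$.

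If $E(v)\neq0$, then $v\in\mathcal W$ because $f<1$. So $E(v)=0$, and hence $m=\dot x=0$ at $v$. By Eq. (6), $V\dot U=U\dot V=0$, which puts $v$ on a horizon. We may assume that all the legs cross $U=0$. Eq. (8) then gives $|V|\ge z_0$ and $\dot V=0$ at $v$. It follows that $\dot U=0$ as well, contradicting $v\neq 0$.

Finally, $E$ and $m$ vanish together only on vectors tangent to a horizon. Their geodesics pass through the origin, so there $I>0$. We have shown:

**Result 2.** *The whole Kruskal plane has a dual of class $C^1$. It is given by Eq. (3) with*

$$Q=\big(E^4+m^2+I+\tilde I\big)^{-3/4}.$$

## 3 The embedding equations

We now return to ordinary Euclidean length. The construction works in any dimension $n\ge2$.

Let the spacetime be globally hyperbolic. We use the following standard facts [5, 6].

- There is a smooth time function $T$ with timelike gradient whose level sets are Cauchy surfaces.
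- The causal relation is closed, and $J^+(\mathcal R)\cap J^-(\mathcal R)$ is compact for compact $\mathcal R$.
- The maximal proper time $\tau(p,q)$ is continuous, and it is attained whenever $q\in J^+(p)$.
- A Lipschitz causal curve that attains it is a geodesic, up to parametrization. Such maximizers subconverge to a maximizer when their endpoints converge.

Let $\nu$ be the future unit normal to the level sets. Write $v=e\nu+v_\perp$, so that $dT(v)=e/N$ with lapse $N>0$. Errors will be measured in the fixed Riemannian metric $|v|^2=e^2+|v_\perp|^2$.

Fix a compact region $\mathcal R$, and a compact connected domain $D$ with smooth boundary whose interior contains $J^+(\mathcal R)\cap J^-(\mathcal R)$. A *causal pair* means $p,q\in\mathcal R$ with $q\in J^+(p)$. We write $\Delta T=T(q)-T(p)$.

### 3.1 An auxiliary length

For an integer $k\ge2$, let $H_k$ be the set of future unit timelike vectors $u$ with $g(\nu,u)\le k$. Put $C_k=2k\max_DN$ and

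$$L_k(v)=\min_{u\in H_k}g(u,v),\qquad F_k(v)=\max_{u\in H_k}\big|C_k\,dT(v)-g(u,v)\big| .$$

Then $F_k$ is a continuous norm, and $L_k$ is continuous and concave in $v$. As $k\to\infty$, $L_k(v)$ decreases to $\sqrt{g(v,v)}$ if $v$ is future causal or zero, and to $-\infty$ otherwise.

For all $v$ we have

$$F_k\ge C_k\,dT-L_k,\qquad F_k\ge\tfrac12C_k|dT|,\qquad L_k\le2e-\sqrt3\,|v_\perp| .\tag{11}$$

The second inequality comes from $u=\nu$. The third comes from the $u\in H_2$ that moves fastest in the direction of $v_\perp$.

For future causal $v$ we have $0\le g(u,v)\le2ke\le C_k\,dT(v)$, so the first inequality is an equality. A maximizing geodesic between a causal pair therefore has $F_k$-length at most $C_k\Delta T-\tau(p,q)$.

### 3.2 Finding a Riemannian metric

Fix $k$. We look for a Riemannian metric $G$ on $D$ whose distance $d_G$ satisfies

$$G(v,v)\ge F_k(v)^2,\qquad d_G(p,q)\le C_k\Delta T-\tau(p,q)+\frac1k\tag{12}$$

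for all vectors and all causal pairs. The idea is to lay out a network of cheap roads through expensive terrain.

Choose $\Lambda$ with $F_k(v)\le\Lambda|v|$, and let $0<\delta\le1$. Given a vector $w$ with $|w|=1$, split $v=aw+v'$ orthogonally in the fixed metric, and put

$$G_w(v,v)=(1+\delta)\,a^2F_k(w)^2+(1+\delta^{-1})\Lambda^2|v'|^2,\qquad G_*(v,v)=(1+\delta^{-1})\Lambda^2|v|^2 .$$

The triangle and Cauchy–Schwarz inequalities give $F_k^2\le G_w\le G_*$. These bounds survive convex combinations.

Choose finitely many causal pairs, and a maximizing geodesic for each. Two such segments either lie on a common geodesic or meet in finitely many points, so their union is a finite graph. Remove short pieces around its vertices, leaving disjoint compact arcs. On each arc set $G=G_w$, with $w$ the unit tangent. Extend $w$ to a neighbourhood of the arc, and blend $G_w$ into $G_*$ with a cutoff function. The resulting $G$ is continuous and lies between $F_k^2$ and $G_*$.

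To travel between an arbitrary causal pair, step to a nearby chosen pair, follow its geodesic, and step off again. The cost exceeds $C_k\Delta T-\tau(p,q)$ by three errors, which we control in order.

1. The factor $\sqrt{1+\delta}$ costs at most $\delta\,C_k(\max_DT-\min_DT)$. Choose $\delta$ small. This fixes $G_*$.
2. The two steps and the change of endpoints cost little if the chosen pairs are dense enough. This is because the set of causal pairs is compact and $\tau$ is continuous.
3. The removed pieces cost little if they are short enough.

We can thus make the total error less than $1/(2k)$.

### 3.3 Embedding criterion

Suppose that $D$ embeds smoothly in $\mathbb R^d$ with $d>n$. The Nash–Kuiper theorem [7] states that every smooth Riemannian metric on $D$ is then induced by a $C^1$ embedding in $\mathbb R^d$.

Apply it to a smooth metric strictly between $G$ and $(1+\delta')G$. Then approximate the embedding in $C^1$ by a smooth one, so closely that the induced metric stays between these bounds. For small $\delta'$ the induced metric satisfies Eq. (12). Call its distance $d_k$.

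In 1+1 dimensions the spacetime is a plane or a cylinder, so $d=3$ will do. For the globally hyperbolic parts of the 3+1 Schwarzschild and Kerr spacetimes, $d=5$ will do. In general we can take $d=2n$.

### 3.4 The shortest paths

For each $k$, let $c_k$ be a shortest path on the $k$th embedding between some causal pair $(p_k,q_k)$. Eqs. (11) and (12) give

$$\tau(p_k,q_k)-\frac1k\ \le\ C_k\Delta T-d_k(p_k,q_k)\ \le\ \int L_k(\dot c_k).\tag{13}$$

The second inequality of Eq. (11), together with Eq. (12), bounds $\int|dT(\dot c_k)|$ independently of $k$. The third inequality, together with Eq. (13), then bounds $\int|\dot c_{k\perp}|$. So the paths have bounded length in the fixed metric.

Parametrize them on $[0,1]$ with constant speed in that metric. Any subsequence has a further subsequence converging uniformly to a Lipschitz curve $c$, joining a causal pair $(p,q)$.

Fix $j$. For $k\ge j$ we have $L_k\le L_j$. Integrals of continuous functions that are concave in the velocity are upper semicontinuous under this convergence. Hence

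$$\tau(p,q)\le\liminf\int L_k(\dot c_k)\le\limsup\int L_k(\dot c_k)\le\int L_j(\dot c).$$

Let $j\to\infty$. By monotone convergence, $\dot c$ is future causal or zero almost everywhere, and the proper time of $c$ is at least $\tau(p,q)$. So $c$ is a maximizing geodesic, or a point if $p=q$. It also follows that all three members of Eq. (13) tend to $\tau(p,q)$.

The pairs and the paths were arbitrary, so the convergence is uniform in them. We have shown:

**Result 3.** *Let $\mathcal R$ be a compact region of a globally hyperbolic spacetime, let $D$ and $d$ be as above, and let $\varepsilon>0$. There are a smooth embedding of $D$ in $\mathbb R^d$ and a constant $C$ such that, for every causal pair $p,q$:*

*(a) every shortest path from $p$ to $q$ on the embedded manifold is uniformly within $\varepsilon$ of a maximizing causal geodesic segment, suitably parametrized;*

*(b) the Euclidean length $\ell$ of that path satisfies $|C\Delta T-\ell-\tau(p,q)|<\varepsilon$.*

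*If each causal pair has only one maximizing geodesic, the segment in (a) can be taken to be the one from $p$ to $q$.*

The last sentence holds because the maximizers from $p_k$ to $q_k$ then converge to the same curve $c$.

### 3.5 Embedding a black hole

The Kruskal plane has this uniqueness. Events on a common light ray are joined by no other causal curve. Along a timelike geodesic, the equations of motion give

$$d\ln\frac{dV}{dU}=\partial_U\ln\Omega\;dU-\partial_V\ln\Omega\;dV .$$

Suppose that two timelike geodesics enclose a region between consecutive crossings. The one with larger $V$ has the larger slope at the first crossing and the smaller slope at the second. The counterclockwise integral of the above form is therefore positive. By Green's theorem it equals $-2\iint\partial_U\partial_V\ln\Omega\,dU\,dV$. But $\partial_U\partial_V\ln\Omega=\Omega/(2x^3)>0$, which is a contradiction.

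So any compact piece of the Kruskal plane, horizons included, fits on one smooth surface in $\mathbb R^3$. On it, *every* freefall or photon worldline with endpoints in that piece is traced to within $\varepsilon$ by the shortest thread between its ends.

## 4 Comments on the two-dimensional analysis

Could we have done with less? There are three natural hopes.

### 4.1 A Riemannian dual

Suppose that a Riemannian metric has all the timelike geodesics among its own. Then $XK=0$ on the timelike cone. Since $XK$ is a polynomial in $v$, it vanishes identically. We now find all such $K$ for the Schwarzschild metric.

Away from the horizons, $g=f\,du_+du_-$, with $u_\pm=t\pm x_*$ and $x_*=x+\ln|x-1|$. Work on a small coordinate rectangle. In terms of the momenta, put $H=p_+p_-/f$ and

$$K=A_+p_+^2+A_-p_-^2+bH .$$

The Poisson bracket $\{K,H\}$ vanishes if and only if $A_\pm=A_\pm(u_\pm)$ and $\partial_\mp b=-(A_\pm'f+2A_\pm\partial_\pm f)$. The integrability condition for $b$ is

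$$A_-''-\tfrac32f'A_-'+\tfrac12(ff')'A_-=A_+''+\tfrac32f'A_+'+\tfrac12(ff')'A_+ ,\tag{14}$$

where primes on $f$ mean $d/dx$.

Killing tensors form a finite-dimensional space, so the complex solutions $(A_+,A_-)$ do too. The operator $\partial_t$ acts on them by differentiation. An eigenvector has the form $A_\pm=k_\pm e^{\lambda u_\pm}$, and Eq. (14) becomes

$$k_-P_-=k_+e^{2\lambda x_*}P_+,\qquad P_\pm=\lambda^2\pm\tfrac32\lambda f'+\tfrac12(ff')' .$$

The $P_\pm$ are nonzero rational functions of $x$, while $e^{2\lambda x_*}$ is rational only for $\lambda=0$. So $\lambda=0$ and $k_+=k_-$.

If the solution space had dimension greater than one, it would therefore contain a solution $A_\pm=u_\pm+k_\pm$. Eq. (14) would then read

$$-3f'=\tfrac12(ff')'\,(2x_*+k_+-k_-),$$

making $x_*$ rational. This is false. So $A_+=A_-$ is constant, and $K$ is a constant combination of $E^2$ and $m$.

Both $E^2$ and $m$ vanish on vectors tangent to a horizon. By continuity, $K$ cannot be positive definite there.

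### 4.2 A time independent dual

Along the horizon $U=0$ the coordinate $V$ is an affine parameter, so $Q(\partial_V)$ is constant. A time translation takes $\partial_V$ to $e^{t/2}\partial_V$, which multiplies $Q$ by $e^{-3t/2}$. Thus $Q$ cannot be invariant under time translations.

### 4.3 A smoother dual

Suppose that the whole Kruskal plane had a dual of class $C^2$. Write $Q=|E|^{-3}q_1(z,\sigma)$ on the legs that cross $U=0$ at $V>0$. Write $Q=|E|^{-3}q_2(z,\sigma)$ on those that cross $V=0$ at $U>0$. Both $q_1$ and $q_2$ are $C^2$, and the bounce requires

$$q_1(z,\sigma)=q_2(\Phi/z,\sigma)\qquad\text{for }\sigma<0 .$$

Expand both sides up to $O(\sigma^2)$. By Eq. (10), the right side contains $\sigma^2\ln|\sigma|$ with coefficient $-\frac3{8z}(\partial_1q_2)(1/z,0)$. The left side has no such term, so $q_2(\cdot,0)$ is a positive constant.

But the null vector $\partial_V$ at the point $(U,0)$ has $E\to0$ as $U\to0$. So $Q$ would be unbounded near the origin, which is impossible. Altogether:

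**Result 4.** *For the radial Schwarzschild metric:*

*(a) A Riemannian metric that has all timelike geodesics among its own belongs locally to the family (1). None exists near a point of a horizon. Hence $\varepsilon=0$ is impossible in Result 3.*

*(b) No dual near a point of a horizon is time independent.*

*(c) No dual of the whole Kruskal plane is of class $C^2$.*

## 5 Extension to higher dimensions

### 5.1 Photons and freefallers of bounded speed

Result 3 already holds in every dimension. What about exact duals?

Keep the notation of Section 3, work over the compact domain $D$, and fix $\Gamma>1$. For $e>0$ write $v=e(\nu+y)$ and $s=1-|y|^2=g(v,v)/e^2$. The Lorentz factor relative to $\nu$ is at most $\Gamma$ when $s\ge s_0=\Gamma^{-2}$.

A function $e\,\mu(y)$ has the Hessian required of a Finsler metric exactly when $\mu$ has positive definite Hessian in $y$. Call such a $\mu$ *strongly convex*. We will join such functions with the smoothed maximum

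$$M(a,b)=\tfrac12\big(a+b+\vartheta(a-b)\big),$$

where $\vartheta$ is smooth, even and convex, and $\vartheta(t)=|t|$ for $|t|\ge\eta$. The function $M$ is convex, and its partial derivatives are nonnegative with sum one. It therefore preserves strong convexity.

**Slow particles.** Choose a smooth concave function $\chi$ on $\mathbb R$ with $\chi'>0$, $\chi(0)>0$, and $\chi=\sqrt s$ for $s\ge s_0$. Then $-\chi(s)$ has Hessian $2\chi'\,\mathbb 1-\chi''ds^2$ in $y$, so it is strongly convex. Fix $\eta<\chi(0)$.

**Photons.** For a future null vector $v$, let $P(v)$ be the energy $e$ of $\dot\gamma_v$ where the geodesic crosses the Cauchy surface $T=0$. This is smooth, positive, of degree one and constant along light rays. Put $b(y)=1/P(\nu+y/|y|)$, and extend $P$ off the light cone as $e/b$.

At $s=0$, the function $\rho=-sb+C's^2$ has Hessian

$$2b\,\mathbb 1-ds\otimes db-db\otimes ds+2C'ds^2 .$$

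This is positive definite for large $C'$. So for some small $s_1<s_0$, the function $\rho$ is strongly convex on $|s|\le s_1$ and negative at $s=s_1$.

Choose $\kappa$ so large that $\kappa\rho<-\chi-\eta$ at $s=s_1$. Define

$$\lambda=M(-\chi,\kappa\rho)\quad\text{for }|s|\le s_1,\qquad \lambda=-\chi\quad\text{for }s\ge s_1 .$$

This function is smooth and strongly convex, and it equals $\kappa\rho$ near $s=0$.

**The remaining directions.** Put

$$\mu=\frac CN+\lambda,\qquad \mu_0=\frac CN\sqrt{\frac{1+|y|^2}{2+s_1/2}} .$$

For large $C$ we have $\mu>\mu_0+\eta$ on $|y|\le1$, and $\mu<\mu_0-\eta$ at $|y|^2=1+s_1$. Set $F=e\,M(\mu,\mu_0)$ on the cone $e>0$, $|y|^2\le1+s_1$, and set $F(-v)=F(v)$ on the opposite cone. Everywhere else use the Riemannian norm $C|v|/(N\sqrt{2+s_1/2})$, which agrees with $F$ near the edges of these cones.

The result is a smooth Finsler metric. On future directed vectors it satisfies

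$$F=C\,dT-\sqrt{g(v,v)}\qquad\text{for }s\ge s_0,\tag{15}$$

$$F=C\,dT-\kappa\,\frac{g(v,v)}{P(v)}+O\big(g(v,v)^2\big)\qquad\text{near }s=0 .\tag{16}$$

The exact term $C\,dT$ does not affect the extremals. So by Eq. (15), timelike geodesics with $s\ge s_0$ are extremals.

Along an affinely parametrized light ray, $g(v,v)=0$ and $P$ is constant. By Eq. (16) the first variation of $\int F$ is then $-(\kappa/P)\,\delta\!\int g(v,v)$, which vanishes. We have shown:

**Result 5.** *Take any compact region of a globally hyperbolic spacetime of any dimension, and any $\Gamma>1$. The region carries a smooth Finsler metric whose geodesics include all null geodesics, and all timelike geodesic segments whose Lorentz factor relative to $\nu$ is at most $\Gamma$.*

This applies, for instance, to the Kerr spacetime, through the ergoregion and the event horizon.

### 5.2 Comments on the higher dimension analysis

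Can the bound $\Gamma$ be dropped? Suppose that near an event $p$ every timelike geodesic is an extremal of $F$. By Eq. (2), $\nabla_jF_i=\nabla_iF_j$ for timelike $v$.

Apply $\nabla_k$ and sum cyclically. The Ricci and first Bianchi identities show that the cyclic sum of $h_{il}R^l{}_{mjk}v^m$ over $i,j,k$ vanishes. Contracting with $v^k$ gives the known condition [3]

$$h_v\big(a,R(b,v)v\big)=h_v\big(b,R(a,v)v\big).\tag{17}$$

Thus the tidal operator must be self-adjoint for a *positive* inner product, and this inner product stays regular as $v$ approaches the light cone.

Let $n=3$ or $4$. Assume that at $p$ there is a null vector $l$ with

$$R(l,a,l,b)=0\qquad\text{for all }a,b\perp l .\tag{18}$$

If $n=4$, assume also that the Ricci tensor at $p$ is proportional to $g$. Put $R_0(a,b)c=g(b,c)a-g(a,c)b$, and subtract a multiple of $R_0$ from $R$ to get a tensor $W$ with zero scalar curvature. Then $W$ also satisfies Eqs. (17) and (18), and it is Ricci-flat if $n=4$. We will show that $W=0$.

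**Boosting towards $l$.** Take $l$ future directed. Complete it to a frame $l,\bar l,e_a$, where $\bar l$ is null, $g(l,\bar l)=1$, and the orthonormal $e_a$ are orthogonal to both. Let $B_t$ be the boost $l\mapsto l/t$, $\bar l\mapsto t\bar l$. Then

$$W(B_t\,\cdot,B_t\,\cdot,B_t\,\cdot,B_t\,\cdot)=\sum_{i=-2}^2t^iW_i .$$

Each $W_i$ has the symmetries and the trace conditions of $W$, and $W_{-2}=0$ by Eq. (18). Suppose that $W\ne0$, and let $W_i$ be the lowest nonzero term. Then $i\ge-1$.

Let $v$ be timelike with $g(v,\bar l)=1$, and put $v_t=tB_tv$. This vector is timelike and tends to $l$ as $t\to0^+$. On the space $S$ spanned by $\bar l$ and the $e_a$, let $A_t$ be the operator $a\mapsto W(a,v_t)v_t$, followed by projection onto $S$ along $v_t$. Let $A$ be the same operator for $W_i$ and $v$. Then

$$A_t=t^{2+i}\,B_t\big(A+O(t)\big)B_t^{-1}.$$

The eigenvalues of $A_t$ are therefore $O(t^{2+i})$. By Eq. (17), $A_t$ is self-adjoint for $h_{v_t}$, which converges on $S$ to the positive definite form $h_l$. So the norm of $A_t$ is also $O(t^{2+i})$.

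However, the $e_a$-components of $A_t\bar l$ are $t^{1+i}$ times those of $A\bar l$, up to $O(t^{2+i})$. So the $e_a$-components of $A\bar l$ vanish. In other words, $W_i(\bar l,v)v$ lies in the span of $\bar l$ and $v$.

**The algebra.** The vector $W_i(\bar l,v)v$ is also orthogonal to $v$. Therefore

$$W_i(\bar l,v)v=\mu(v)\,R_0(\bar l,v)v$$

on the timelike cone, with $\mu$ a rational function of degree zero. Pair this equation with $\bar l$ and with $l$. We see that the denominator of $\mu$ divides both $g(\bar l,v)^2$ and $g(v,v)-g(\bar l,v)g(l,v)$. These polynomials are coprime for $n\ge3$, so $\mu$ is constant.

Now $W'=W_i-\mu R_0$ satisfies $W'(\bar l,v)v=0$ for all $v$. So $W'(\bar l,\cdot,\cdot,\cdot)$ is totally antisymmetric, and it vanishes by the Bianchi identity. Also $W'(l,e_a,l,e_b)=0$, because $i\ge-1$.

For $n=3$ no components remain. Thus $W'=0$, and the vanishing scalar curvature gives $\mu=0$.

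For $n=4$ the Ricci tensor of $W'$ is $-3\mu g$. It annihilates $\bar l$, so again $\mu=0$. The remaining components are $W'_{1212}$, $W'_{l112}$ and $W'_{l212}$. Up to sign each is a component of the Ricci tensor, and so vanishes.

In both cases $W_i=0$, which is a contradiction.

**Where this applies.** In a 3+1 Einstein spacetime, a principal null direction always provides an $l$ obeying Eq. (18) [8]. The equatorial plane of the Schwarzschild or Kerr spacetime is totally geodesic, and the principal null directions are tangent to it. Its sectional curvatures in the principal frame are nonzero and in the ratio $-2:1:1$, so $W\neq0$. We have shown:

**Result 6.** *No Finsler metric has all the timelike geodesics among its own*

*(a) near an event with nonzero Weyl tensor in a 3+1 vacuum spacetime, with or without a cosmological constant;*

*(b) near any event of the 2+1 equatorial plane of the Schwarzschild or Kerr spacetime.*

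So the bound $\Gamma$ in Result 5 cannot be removed. Part (b) settles, for these planes, the question in [1] of whether time dependent or off-diagonal duals exist.

## 6 Comparison to other works

Jonsson's later *absolute metric* [2] is Riemannian and crosses the horizon, but it preserves only selected geodesics. Marolf's diagram [9] also contains the horizons, and is embedded in Minkowski space. By Result 4(a), its worldlines cannot all be geodesics of the induced Euclidean metric, contrary to a remark in [1].

Álvarez Paiva and Berck [4] proved that every path geometry on a surface is locally that of a Finsler metric. They proved the global statement when the space of paths is a manifold and the natural projection is a fibration. Result 1 is close to their theorem, and its escape argument is the pseudoconvexity of Beem and Parker [10]. Result 2 lies outside their theorem, because the bounce makes the space of geodesics non-Hausdorff. The bounce itself is familiar from anti-de Sitter black holes [11].

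The link between Riemannian duals and quadratic constants of the motion goes back to Dini, and Eq. (14) is the classical condition of Darboux and Koenigs; see [12]. In four dimensions, Kiosak and Matveev [13], extending work of Petrov, proved that a metric with the same geodesics as an Einstein metric of nonconstant curvature has the same connection. See also [14]. Result 6 goes beyond quadratic metrics and excludes every Finsler metric. Its starting point, Eq. (17), is standard [3], as is the decomposition under boosts [8].

The optical, Randers and Jacobi metrics [15, 16] live on space. They need a Killing or conformal Killing field and describe one energy at a time. The metric of Result 5 lives on spacetime, needs no symmetry, and describes photons and a whole range of massive particles together.

Subtracting proper time from a steep time function, as in Eq. (15), is a device used by Suhr [17] on the causal cone. Sormani and Vega [18] build a positive distance from a time function alone, for which all causal curves are shortest paths. That Riemannian distances can approximate Finsler ones is due to Braides, Buttazzo and Fragalà [19] and Davini [20], and Section 3.2 is a direct version of their idea. The further ingredient in Result 3 is the family $F_k$, whose near-minimizers converge to causal geodesics uniformly up to the light cone.

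To our knowledge, Results 2, 3, 5 and 6 and parts (b) and (c) of Result 4 are new.

## 7 Summary

In 1+1 dimensions the duals are given by Eq. (3), with $Q$ any positive constant of the motion of degree $-3$. Jonsson's duals are the case $Q\propto(E^2-\beta m)^{-3/2}$.

- Every metric $\Omega\,dU\,dV$ on the plane has a smooth dual.
- The whole Kruskal plane has a dual of class $C^1$, and none of class $C^2$. At the horizon a dual can be neither Riemannian nor time independent.
- Every compact region of a globally hyperbolic spacetime has a Euclidean embedding whose shortest paths give freefall worldlines and proper times to any accuracy. In 1+1 dimensions it is a surface in $\mathbb R^3$.
- In any dimension, such a region has a Finsler metric that is exact for all photons and for all freefallers up to a chosen Lorentz factor. In curved 3+1 vacuum with nonzero Weyl tensor, some such bound is necessary.

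## 8 Conclusions

Free fall can be pictured as motion along shortest paths without any symmetry, through horizons, and in any dimension. The price is either a Finsler length or a small error, and for the Schwarzschild black hole one of these must be paid.

The surfaces of Result 3 are less suited to the classroom than Jonsson's. They cover compact regions, they are finely corrugated, and we give no closed formula for them. The result also concerns only the globally shortest thread between two events, and not every thread that happens to be taut. It would be useful to know how smooth a surface can be for a given accuracy $\varepsilon$.

## Appendix: The bounce at the singularity

Put $s=-\sigma>0$ and $b=\sqrt{1+s}$. Then $x=s/(b^2-w^2)$, and the integral in Eq. (9) becomes

$$2s^2\int_0^1\frac{Y(w,b)}{(b-w)^2}\,dw,\qquad Y=\frac1{(1+w)(b+w)^2}.$$

Expand around $w=b$:

$$Y=Y_0(b)-Y_1(b)\,(b-w)+(b-w)^2\,Y_2(w,b),\qquad Y_1=\partial_wY\big|_{w=b}.$$

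The remainder $Y_2$ is analytic for $0\le w\le1$ and $b$ near 1. Since $b-1=s/(b+1)$,

$$\int_0^1\frac{dw}{(b-w)^2}=\frac{b+1}{b\,s},\qquad \int_0^1\frac{dw}{b-w}=\ln\big(b(b+1)\big)-\ln s .$$

Every contribution to Eq. (9) is thus analytic in $s$ and vanishes at $s=0$, except for the term $2Y_1s^2\ln s$. At $b=1$ we have $Y_1=-3/16$, which gives Eq. (10).
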